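\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title[Extremal sequences without elements of maximal order]{On extremal minimal zero-sum sequences \\ without elements of maximal order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_r=C_2^r\oplus G_0$, where $G_0$ is a finite abelian group of exponent $2^ap^b$ with $a\ge2$, $b\ge1$ and $p$ an odd prime. Geroldinger, Qu and Wang proved that, for all but $O((\log x)^{a+1})$ ranks $r\le x$, some minimal zero-sum sequence of length $\mathsf D(G_r)$ has no element of order $\exp(G_r)$. We lower this bound to $O((\log x)^a)$. We also show that exceptions cannot be ruled out for large $r$: for exponent $4p$ there are $\gg\log x$ of them. For arbitrary $G_0$ we prove that $\mathsf D(G_r)=r+O(\sqrt r(\log r)^4)$, which leads to an approximate version of the first result for all exponents $4m$ with $m\ge3$ odd.
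\end{abstract}

\maketitle

\section{Introduction}

Let $G=C_{n_1}\oplus\ldots\oplus C_{n_t}$, where $1<n_1\mid\ldots\mid n_t$. We call a minimal zero-sum sequence over $G$ \emph{extremal} if its length is as large as possible. This length is the Davenport constant $\mathsf D(G)$. Although $\mathsf D(G)$ is unknown for most groups, two questions on the terms of an extremal sequence have a long history.
\begin{itemize}
\item[(a)] Must some term have order $\exp(G)$ (\cite[Conjecture 6.1]{GG})?
\item[(b)] Must $n_1$ divide the order of every term (\cite[Conjecture 3]{Gi})?
\end{itemize}
Both answers are positive for $p$-groups (see \cite{Gi}). Geroldinger, Qu and Wang \cite{GQW} recently showed that both are negative in general. They consider $G_r=C_2^r\oplus G_0$ for a fixed group $G_0$ of exponent $n=2^ap^b$, with $a\ge2$, $b\ge1$ and $p$ an odd prime. Their main theorem \cite[Theorem 1.1]{GQW} states that, for all but $O((\log x)^{a+1})$ ranks $r\le x$, there is an extremal sequence over $G_r$ in which every order divides $n/2$ or $2^a$. Their construction in fact gives orders dividing $2p^b$ or $2^a$, and we work with this stronger property.

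Suppose that $\exp(G_0)=2^am$ with $a\ge2$ and $m\ge3$ odd. A sequence over $G_r$ is called \emph{separated} if the order of each term divides $2^a$ or $2m$. Such a sequence has no term of order $\exp(G_r)$. Let $\mathsf D'(G_r)$ be the largest length of a separated minimal zero-sum sequence, and call $r$ \emph{exceptional} if $\mathsf D'(G_r)<\mathsf D(G_r)$. Our first theorem saves a factor $\log x$ over \cite{GQW}, even if each exceptional rank is weighted by its defect.

\begin{theorem}\label{thm:upper}
Let $G_r=C_2^r\oplus G_0$, where $G_0$ has exponent $2^ap^b$ with $a\ge2$, $b\ge1$ and $p$ an odd prime. Then, for $x\ge2$,
$$
\sum_{0\le r\le x}\bigl(\mathsf D(G_r)-\mathsf D'(G_r)\bigr)\ll_{G_0}(\log x)^a.
$$
In particular, for all but $O_{G_0}((\log x)^a)$ ranks $r\le x$, there is a minimal zero-sum sequence of length $\mathsf D(G_r)$ in which every order divides $2^a$ or $2p^b$.
\end{theorem}

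It is not decided in \cite{GQW} whether the exceptional set is finite. We show that it never is.

\begin{theorem}\label{thm:lower}
Let $G_r=C_2^r\oplus G_0$, where $G_0$ has exponent $2^am$ with $a\ge2$ and $m\ge3$ odd.
\begin{enumerate}
\item If $r\ge1$, $\mathsf D(G_r)\ge\mathsf D(G_{r-1})+2$ and $\mathsf D(G_{r+1})=\mathsf D(G_r)+1$, then $r$ is exceptional.
\item For every sufficiently large $R$ there is an exceptional rank in $[R,3R]$.
\end{enumerate}
\end{theorem}

For $a=2$, being separated is exactly the property stated in \cite[Theorem 1.1]{GQW}. Hence that theorem becomes false if ``density one'' is replaced by ``all large $r$''. For $n=4p$, a sequence is separated if and only if it has no term of order $n$. Thus the number $N(x)$ of ranks $r\le x$ for which Question (a) has a positive answer satisfies
$$
\log x\ll N(x)\ll(\log x)^2\qquad(x\to\infty).
$$

Next we allow several odd primes. Here the difficulty lies in bounding $\mathsf D(G_r)-r$. Liu \cite[Theorem 1.4]{Liu} showed that this difference is $O(\log r)$ if and only if at most one odd prime divides $|G_0|$. Otherwise, the best upper bound we are aware of is $O(r/\log r)$, derived in \cite[Section 5]{GQW} for $G_0=C_{2m}$ with $m$ odd. It rests on work on codes and matching vector families \cite{BGG,BDL} and on the polynomial Freiman--Ruzsa theorem \cite{GGMT}. We obtain a power saving by a different method.

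\begin{theorem}\label{thm:general}
Let $G_r=C_2^r\oplus G_0$, where $G_0$ is any finite abelian group.
\begin{enumerate}
\item $\mathsf D(G_r)=r+O_{G_0}\bigl(\sqrt r\,(\log r)^4\bigr)$ for $r\ge2$.
\item If $\exp(G_0)=4m$ with $m\ge3$ odd, then, for $x\ge2$,
$$
\frac1x\sum_{0\le r\le x}\bigl(\mathsf D(G_r)-\mathsf D'(G_r)\bigr)\ll_{G_0}(\log x)^8.
$$
\item For $x\ge2$, at most $O_{G_0}(\sqrt x\,(\log x)^4)$ ranks $r\le x$ admit an extremal sequence with a term of odd order.
\end{enumerate}
\end{theorem}

Part 3 concerns Question (b). It sharpens the density statement in \cite[Theorem 1.3.1]{GQW} and extends it to all $G_0$.

Two problems remain open. We do not determine the exact order of the exceptional set in Theorem \ref{thm:upper}. Also, if $m$ is not a prime power, we do not obtain separated sequences of length exactly $\mathsf D(G_r)$. By \eqref{eq:defect} below, they exist for almost all $r$ as soon as $\mathsf D(G_r)=r+o(r^{1/a})$. For $a=2$, Part 1 misses this condition by a logarithmic factor.

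Section \ref{sec:background} contains the notation and the tools. The three theorems are proved in Sections \ref{sec:upper}, \ref{sec:lower} and \ref{sec:general}.

\section{Background and some Lemmas}\label{sec:background}

Our notation for sequences follows \cite[Chapter 5]{GHK}. They are written multiplicatively, $|S|$ is the length and $\sigma(S)$ the sum of $S$, and $\mathsf d(G)=\mathsf D(G)-1$ is the largest length of a zero-sum free sequence over $G$. Intervals consist of integers. We need two standard facts from \cite[Chapter 5]{GHK}: the support of an extremal sequence generates $G$, and
\begin{equation}\label{eq:subgroup}
\mathsf d(G)\ge\mathsf d(K)+\mathsf d(G/K)\qquad\text{for every subgroup }K\le G.
\end{equation}

From now on, $G_0=Q\oplus H$, where $Q$ is a $2$-group of exponent $2^a$ and rank $\mathsf r(Q)$, and $H$ has odd exponent $m$. Implied constants may depend on $G_0$. We put
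$$
k_r=\mathsf d(G_r)-r.
$$
By \eqref{eq:subgroup}, we have $0\le k_0\le k_1\le\ldots$.

All vector spaces $V$ are finite-dimensional over $\F_2$. For a subspace $Y$ of the dual space $V^*$, we write $Y^\perp\le V$ for its annihilator. For $\mu\in V^*$, let $[\mu]\colon V\to\{0,1\}\subset\Z$ be its integer lift. Then
\begin{equation}\label{eq:difference}
[\mu](x+w)-[\mu](x)=[\mu](w)\bigl(1-2[\mu](x)\bigr)=[\mu](w)(-1)^{\mu(x)}.
\end{equation}
A \emph{parity sum with $\ell$ summands} over an abelian group $K$ is a map
$$
F=\sum_{i=1}^\ell[\mu_i]a_i\colon V\to K\qquad(\mu_i\in V^*,\ a_i\in K).
$$
Zero forms and zero coefficients are allowed. We call $F$ \emph{anisotropic} if $F^{-1}(0)=\{0\}$. If $K=G_0$, then $F_Q$ and $F_H$ denote the two components of $F$. The following correspondence is used in \cite[Section 2]{GQW} and \cite[Section 2]{Liu}.

\begin{lemma}\label{lem:dictionary}\leavevmode
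\begin{enumerate}
\item For every $r\in\N_0$ there is an anisotropic parity sum over $G_0$ with $r+k_r$ summands on a space of dimension $k_r$.
\item If $\sum_{i=1}^\ell[\mu_i]a_i$ is an anisotropic parity sum over $G_0$ on a space of dimension $k$, then there are $g_1,\ldots,g_\ell\in C_2^{\ell-k}$ such that $\prod_{i=1}^\ell(g_i+a_i)$ is zero-sum free over $G_{\ell-k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $\prod_{i=1}^\ell(g_i+a_i)$ be zero-sum free, with $\ell=r+k_r$, $g_i\in C_2^r$ and $a_i\in G_0$. The space $\{x\in\F_2^\ell\colon\sum x_ig_i=0\}$ has a subspace $V$ of dimension $k_r$. Take for $\mu_i$ the coordinate forms on $V$. Each value of $\sum[\mu_i]a_i$ at a nonzero point is the sum of a nontrivial subsequence, and so is nonzero.

2. Anisotropy implies that $x\mapsto(\mu_1(x),\ldots,\mu_\ell(x))$ is injective. Let $V'$ be its image, and let $g_i$ be the class of the $i$th unit vector in $\F_2^\ell/V'\cong C_2^{\ell-k}$. If $I\ne\emptyset$ and $\sum_{i\in I}g_i=0$, then $I=\{i\colon\mu_i(x)=1\}$ for some $x\ne0$, whence $\sum_{i\in I}a_i\ne0$.
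\end{proof}

The next lemma is known. Part 2 is \cite[Lemma 2.4]{GQW} (see also \cite[Theorem 1.4]{Liu}), and we recall the argument.

\begin{lemma}\label{lem:log}\leavevmode
\begin{enumerate}
\item A parity sum $V\to Q$ has at least $2^{-\mathsf d(Q)}|V|$ zeros.
\item If $H$ is a $p$-group, then $k_r\ll\log(r+2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be a $q$-group, $q$ prime. By Olson \cite{Ol}, any product of more than $\mathsf d(K)$ elements $X^g-1$ vanishes in $\F_q[K]$. Take the coefficient of $X^0$ in $\prod_i\bigl(1+[\mu_i](x)(X^{a_i}-1)\bigr)$. This shows that the indicator of the zero set of a parity sum over $K$ is a polynomial over $\F_q$ of degree at most $\mathsf d(K)$ in the $[\mu_i]$.

1. The indicator is a polynomial function $V\to\F_2$ of degree at most $\mathsf d(Q)$ which is nonzero at $0$. The claim is the minimum distance bound for Reed--Muller codes.

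2. Take $F\colon V\to G_0$ from Lemma \ref{lem:dictionary}.1. The indicator $f\colon V\to\F_p$ of $F_H^{-1}(0)$ is a linear combination of at most $(r+k_r+1)^{\mathsf d(H)}$ characters $(-1)^\mu$. Let $W$ be a maximal subspace on which $F_H$ vanishes. Part 1 gives $\dim W\le\mathsf d(Q)$. By maximality, $\prod_{w\in W}f(x+w)$ is the indicator of $W$, whose expansion involves exactly $2^{k_r-\dim W}$ characters. Hence $k_r\le\mathsf d(Q)+2^{\mathsf d(Q)}\mathsf d(H)\log_2(r+k_r+1)$, and the claim follows.
\end{proof}

In \cite{GQW}, the map $F_Q$ on a space of dimension $k$ is expressed through $O(k^a)$ of the forms already present. If new forms are admitted, then $O(k^{a-1})$ suffice. This is essentially the bound of Cohen and Litsyn \cite{CL} for the covering radius of Reed--Muller codes, whose relation to parity sums was found by Amy and Mosca \cite{AM}. We give a direct proof of the version we need.

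\begin{lemma}\label{lem:short}
Let $K$ be cyclic of order $2^c$ with $c\ge1$, let $\dim V=k$, and put $b(k,c)=\sum_{j=0}^{c-1}\binom kj$. Then every parity sum $F\colon V\to K$ can be written with at most $2b(k,c)-1$ summands.
\end{lemma}

\begin{proof}
We use induction on $k$. If $k=0$, then $F=0$. If $c=1$, then $F$ is linear and one summand suffices. Let $k\ge1$ and $c\ge2$. Write $V=V'\oplus\langle e\rangle$, let $z\in V^*$ have kernel $V'$, and regard forms on $V'$ as forms on $V$ vanishing at $e$. Let $F=\sum[\mu_i]a_i$ and $I=\{i\colon\mu_i(e)=1\}$. By \eqref{eq:difference},
$$
F(x+e)-F(x)=\sum_{i\in I}a_i-\sum_{i\in I}[\mu_i](x)\,2a_i\qquad(x\in V').
$$
The last sum is a parity sum $V'\to2K$. By induction it equals $\sum_{j=1}^N[\nu_j]\,2a_j'$ with $a_j'\in K$ and $N\le2b(k-1,c-1)-1$. Put
$$
F_1=\sum_{j=1}^N[\nu_j+z]a_j'+[z]\Bigl(\sum_{i\in I}a_i-\sum_{j=1}^Na_j'\Bigr).
$$
Then $F_1(x+e)-F_1(x)=F(x+e)-F(x)$ for $x\in V'$, so $F-F_1$ is invariant under translation by $e$. Its restriction to $V'$ is a parity sum, whence $F-F_1$ can be written with at most $2b(k-1,c)-1$ summands. Since $b(k-1,c-1)+b(k-1,c)=b(k,c)$, the lemma follows.
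\end{proof}

Finally, we need the theorem of Frankston, Kahn, Narayanan and Park \cite{FKNP} on spread measures, which builds on \cite{ALWZ}. We use it in the following standard form.

\begin{lemma}[\cite{FKNP}]\label{lem:spread}
There is an absolute constant $K_0$ with the following property. Let $|A|=N\ge2$, and let $\mathbf T$ be a random subset of $A$ such that $\Pr(T\subseteq\mathbf T)\le\alpha^{|T|}$ for all $T\subseteq A$. Select each element of $A$ independently with probability $\min\{1,K_0\alpha\log N\}$. Then, with probability at least $1/2$, the selected set contains one of the possible values of $\mathbf T$.
\end{lemma}

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

Let $a\ge2$ and $m\ge3$. We assume that $m$ is a prime power only in the last line of the proof. Put $B(k)=2\mathsf r(Q)\,b(k,a)$. This is nondecreasing in $k$, and $B(k)\ll(k+1)^{a-1}$.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
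We begin with the construction.

\smallskip
\noindent\textbf{A1.} \emph{If $r\in\N_0$ and $s\ge r+B(k_r)$, then $\mathsf D'(G_s)\ge s+k_r+1$.}

\begin{proof}[Proof of \textbf{A1}]
Take $F$ from Lemma \ref{lem:dictionary}.1. Then $F_H$ has $r+k_r$ summands with coefficients in $H$. Apply Lemma \ref{lem:short} to each of the $\mathsf r(Q)$ cyclic components of $F_Q$. This writes $F_Q$ with at most $B(k_r)-1$ summands with coefficients in $Q$. After adding zero summands, $F=F_H+F_Q$ has exactly $s-1+k_r$ summands, and each coefficient lies in $H$ or in $Q$.

By Lemma \ref{lem:dictionary}.2, there is a zero-sum free sequence $T$ over $G_{s-1}$ of length $s-1+k_r$, each term of which lies in $C_2^{s-1}\oplus H$ or in $C_2^{s-1}\oplus Q$. Write $-\sigma(T)=g+h$ with $g\in C_2^{s-1}\oplus Q$ and $h\in H$, and let $G_s=G_{s-1}\oplus\langle e\rangle$. Then
$$
S=T\cdot(g+e)\cdot(h+e)
$$
is a separated zero-sum sequence of length $s+k_r+1$. A zero-sum subsequence of $S$ contains both new terms or neither. So it or its complement divides $T$ and is therefore trivial. Thus $S$ is minimal.
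\end{proof}

Let $x\in\N$, put $B=B(k_x)$, and set $k_j=0$ for $j<0$. For every $s\in[0,x]$ we have
$$
\mathsf D(G_s)-\mathsf D'(G_s)\le k_s-k_{s-B}.
$$
For $s\ge B$ this is \textbf{A1} with $r=s-B$, and for $s<B$ it follows from $\mathsf D'(G_s)\ge\mathsf D(C_2^s)=s+1$. The sum over $s$ telescopes, and we obtain
\begin{equation}\label{eq:defect}
\sum_{s=0}^x\bigl(\mathsf D(G_s)-\mathsf D'(G_s)\bigr)\le\sum_{s=x-B+1}^xk_s\le Bk_x\ll k_x^{\,a}.
\end{equation}
If $m=p^b$, then $k_x\ll\log(x+2)$ by Lemma \ref{lem:log}.2, and the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

Part 1 rests on complementing a subsequence within the terms outside the Sylow $2$-subgroup. In Fourier terms this corresponds to multiplying $F_H$ by a character, an operation used for $H=C_3$ in \cite[Section 4]{Liu}. Part 2 imitates the recursive construction of simplex codes.

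\begin{proof}[Proof of Theorem \ref{thm:lower}]
1. The hypothesis says that $k_{r-1}<k_r=k_{r+1}$. Put $G=G_r$, $P=C_2^r\oplus Q$ and $E=\{g\in G\colon2g=0\}$. Assume to the contrary that $S$ is a separated extremal sequence over $G$. Write $S=UV$, where $V$ consists of all terms lying in $P$. The terms of $U$ have order dividing $2m$, so they lie in $E\oplus H$. Since $\supp(S)$ generates $G$, while $P$ and $E\oplus H$ are proper subgroups, both $U$ and $V$ are nontrivial. Thus
$$
u=\sigma(U)=-\sigma(V)\in(E\oplus H)\cap P=E
$$
has order $2$. Choose a term $g$ of $U$ and a term $h$ of $V$.

\smallskip
\noindent\textbf{A1.} \emph{The image of $S(gh)^{-1}$ in $G/\langle u\rangle$ is zero-sum free. In particular, $\mathsf d(G/\langle u\rangle)\ge\mathsf d(G)-1$.}

\begin{proof}[Proof of \textbf{A1}]
Suppose that $U_1\mid Ug^{-1}$ and $V_1\mid Vh^{-1}$ are not both trivial, and that $\sigma(U_1V_1)\in\langle u\rangle$. By the minimality of $S$, this sum equals $u$. Hence $\sigma(U_1)=u-\sigma(V_1)\in(E\oplus H)\cap P=E$, and
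$$
\sigma\bigl(UU_1^{-1}V_1\bigr)=u-\sigma(U_1)+\sigma(V_1)=2u-2\sigma(U_1)=0.
$$
The subsequence $UU_1^{-1}V_1$ of $S$ is nontrivial because $U_1\ne U$, and proper because $V_1\ne V$. This is a contradiction.
\end{proof}

\noindent CASE 1: $u\notin2G$.

Some homomorphism $G\to C_2$ is nonzero at $u$, so $\langle u\rangle$ is a direct summand and $G/\langle u\rangle\cong G_{r-1}$. Now \textbf{A1} gives $k_{r-1}\ge k_r$, a contradiction.

\smallskip
\noindent CASE 2: $u=2v$ for some $v\in G$.

Write $G_{r+1}=G\oplus\langle e\rangle$, and extend the canonical map $G\to G/\langle u\rangle$ to $G_{r+1}$ by sending $e$ to $v+\langle u\rangle$. The kernel has four elements and contains $v+e$, which has order $4$. By \eqref{eq:subgroup} and \textbf{A1},
$$
\mathsf d(G_{r+1})\ge\mathsf d(C_4)+\mathsf d(G/\langle u\rangle)\ge\mathsf d(G_r)+2.
$$
Thus $k_{r+1}>k_r$, again a contradiction.

\medskip
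2. Let $F=\sum_{i=1}^\ell[\mu_i]a_i\colon V\to G_0$ be anisotropic, with $\dim V=k_R$ and $\ell=R+k_R$. Since $|H|$ is odd, we may write $a_i=q_i+2h_i$ with $q_i\in Q$ and $h_i\in H$. Choose $h_0\in H$ such that $h_0+h_1+\ldots+h_\ell\ne0$. Let $z$ be the last coordinate on $V\oplus\F_2$, and define
$$
F'=[z]h_0+\sum_{i=1}^\ell\bigl([\mu_i](q_i+h_i)+[\mu_i+z]h_i\bigr).
$$
Where $z=0$, the map $F'$ agrees with $F$. Where $z=1$, its $H$-component is the nonzero constant $h_0+\ldots+h_\ell$. So $F'$ is anisotropic, with $2\ell+1$ summands on a space of dimension $k_R+1$. Lemma \ref{lem:dictionary}.2 yields $k_{2R+k_R}\ge k_R+1$. Hence there is an $r_1\in[R+1,2R+k_R]$ with $k_{r_1-1}<k_{r_1}$.

We have $k_s=o(s)$. This follows from Lemma \ref{lem:log} if $m$ is a prime power, and in general from Theorem \ref{thm:general}.1, whose proof does not use this section. If $k_{r+1}>k_r$ held for all $r\in[r_1,3R]$, then $k_{3R}\ge3R-r_1\ge R-k_R$, which is impossible for large $R$. The least $r\in[r_1,3R]$ with $k_{r+1}=k_r$ satisfies $k_{r-1}<k_r$, and it is exceptional by Part 1.
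\end{proof}

\section{Proof of Theorem \ref{thm:general}}\label{sec:general}

For $A\subseteq V^*\setminus\{0\}$ and $Y\le V^*$, let $N_Y(A)$ be the number of nonzero classes of $V^*/Y$ which meet $A$. Thus $|A|-N_Y(A)$ forms disappear or merge on restriction to $Y^\perp$. The main step is to show that a large character sum forces a restriction in which many forms merge.

The proof combines Lemma \ref{lem:spread} with three known devices. These are repeated Cauchy--Schwarz, as applied to counting modulo $m$ in \cite{VW}, the conditioning which produces a spread measure, as in \cite{ALWZ}, and the entropy proof of Chang's lemma \cite{IMR}.

\begin{lemma}\label{lem:merge}
Let $m\ge3$ and $0<\beta<1$. There is a constant $c>0$, depending only on $G_0$ and $\beta$, with the following property. Let $A\subseteq V^*\setminus\{0\}$ with $|A|=N\ge1$, and for $\mu\in A$ let $z_\mu\ne1$ be a complex $m$th root of unity. Let $F_Q\colon V\to Q$ be a parity sum, let $\xi$ be a character of $Q$, and suppose that
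$$
f(x)=\xi(F_Q(x))\prod_{\mu\in A}z_\mu^{[\mu](x)}\qquad\text{satisfies}\qquad|\E_{x\in V}f(x)|\ge\beta.
$$
Then there is a nonzero subspace $Y\le V^*$ such that
$$
N-N_Y(A)\ge\kappa\dim Y,\qquad\text{where }\kappa=\frac{c\sqrt N}{(\log(N+1))^4}.
$$
\end{lemma}

\begin{proof}
Put $\gamma=\cos(\pi/m)\in\{y\in\mathbb R\colon 1/2\le y<1\}$, and fix $C\in\N$ with $\gamma^C\le\beta/2$. For bounded $N$ we may take $c$ so small that $\kappa\le1$, and $Y=\langle\mu\rangle$ with $\mu\in A$. So let $N$ be large, let $d$ be the largest integer with $2^{11}Cd^24^d\le N$, and put
$$
s=C2^d,\qquad t=2^{-d}N,\qquad\theta=2^{1-d},\qquad\varepsilon=\frac1{16d},\qquad\tau=\frac{4K_0\theta\log N}{\varepsilon}.
$$
Then $d\asymp\log N$, $2^d\asymp\sqrt N/\log N$ and $\tau\asymp(\log N)^3/\sqrt N$. In particular, we may assume that $d>a$ and $\tau<1$. Moreover, $\kappa(s+\tau N)\ll cN/\log N$, with a constant independent of $c$. For small $c$ we therefore have
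\begin{equation}\label{eq:parameters}
\kappa(s+\tau N)<\frac{\varepsilon N}{16}\qquad\text{and}\qquad\frac{s}{2\varepsilon^2}\le\frac t{16},
\end{equation}
the second inequality by the choice of $d$. Assume to the contrary that
\begin{equation}\label{eq:nomerge}
N-N_Y(A)\le\kappa\dim Y\qquad\text{for all }Y\le V^*.
\end{equation}

\medskip
\noindent\textbf{Step 1.} For $w=(w_1,\ldots,w_d)\in V^d$, put
$$
X(w)=\{\mu\in A\colon\mu(w_1)=\ldots=\mu(w_d)=1\},
$$
and let $\iota(w)$ be the number of $\mu\in X(w)$ which lie outside the span of $X(w)\setminus\{\mu\}$. We show that $\Omega=\{w\in V^d\colon\iota(w)\le s\}$ has density at least $2^{-s}$.

Write $\Delta_vf(x)=f(x+v)\overline{f(x)}$. Since $|\E_xf(x)|^2=\E_v\E_x\Delta_vf(x)$, repeated use of the Cauchy--Schwarz inequality gives
$$
\beta^{2^d}\le\E_{w\in V^d}\bigl|\E_x\Delta_{w_1}\cdots\Delta_{w_d}f(x)\bigr|.
$$
By \eqref{eq:difference}, the $d$-fold additive difference of $[\mu]$ is $(-2)^{d-1}(-1)^{\mu(x)}\prod_j[\mu](w_j)$. As $d>a$, the factor $\xi(F_Q)$ drops out, and
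$$
\Delta_{w_1}\cdots\Delta_{w_d}f(x)=\prod_{\mu\in X(w)}\zeta_\mu^{(-1)^{\mu(x)}},\qquad\text{where }\zeta_\mu=z_\mu^{(-2)^{d-1}}.
$$
Since $m$ is odd, $\zeta_\mu\ne1$ and $|\operatorname{Re}\zeta_\mu|\le\gamma$. For uniform $x$, the values of the forms counted by $\iota(w)$ are independent uniform bits, and they are independent of the values of the other forms in $X(w)$. Hence $\beta^{2^d}\le\E_w\gamma^{\iota(w)}$, and the density of $\Omega$ is at least $\beta^{2^d}-\gamma^s\ge(\beta/2)^{2^d}\ge2^{-s}$.

\medskip
\noindent\textbf{Step 2.} Choose a subspace $Y_0\le V^*$ and a coset $\Gamma$ of $(Y_0^\perp)^d$ in $V^d$ which maximize $2^{-\dim Y_0}|\Omega\cap\Gamma|/|\Gamma|$. Comparison with the zero subspace shows that
\begin{equation}\label{eq:density}
\dim Y_0\le s\qquad\text{and}\qquad|\Omega\cap\Gamma|\ge2^{-s}|\Gamma|.
\end{equation}
From now on, $w$ is uniformly distributed on $\Omega\cap\Gamma$. For $j\in[0,d]$ put
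$$
X_j=\{\mu\in A\setminus Y_0\colon\mu(w_1)=\ldots=\mu(w_j)=1\}.
$$
Form $X_j'$ by keeping each element of $X_j$ independently with probability $2^{j-d}$. Note that $X_d'=X_d$.

Let $T\subseteq A$ be linearly independent modulo $Y_0$. Prescribing all values $\mu(w_i)$ with $\mu\in T$ and $i\in[1,d]$ defines a coset $\Gamma'\subseteq\Gamma$ belonging to $Y_0+\langle T\rangle$, of size $2^{-d|T|}|\Gamma|$. By maximality, $\Pr(w\in\Gamma')\le2^{(1-d)|T|}$. Summing over the values with $i>j$ gives $\Pr(T\subseteq X_j)\le2^{(1-j)|T|}$, whence
\begin{equation}\label{eq:spread}
\Pr(T\subseteq X_j')\le\theta^{|T|}.
\end{equation}
Call $\mu$ \emph{dependent in $X_j'$} if $\mu\in X_j'$ and $\mu\in Y_0+\langle X_j'\setminus\{\mu\}\rangle$.

\smallskip
\noindent\textbf{A1.} \emph{For every $j\in[0,d]$, the expected number of dependent elements of $X_j'$ is at most $\varepsilon t$.}

\begin{proof}[Proof of \textbf{A1}]
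Suppose that it exceeds $\varepsilon t=\varepsilon\theta N/2$. Let $A'$ be the set of $\mu\in A\setminus Y_0$ which are dependent in $X_j'$ with probability at least $\varepsilon\theta/4$. None of these probabilities exceeds $\theta$, by \eqref{eq:spread}, so $|A'|\ge\varepsilon N/4$.

Fix $\mu\in A'$ and condition on $\mu$ being dependent. By some fixed rule, choose a minimal subset of $X_j'\setminus\{\mu\}$ whose sum is congruent to $\mu$ modulo $Y_0$. It is nonempty and independent modulo $Y_0$. Delete one element $\mu'$ from it and call the rest $\mathbf T_\mu$. Then $\mathbf T_\mu\cup\{\mu\}$ is independent modulo $Y_0$, and
$$
\mu\equiv\mu'\pmod{Y_0+\langle\mathbf T_\mu\rangle},\qquad\mu'\in A\setminus\{\mu\}.
$$
If a nonempty set $T$ can occur as a subset of $\mathbf T_\mu$, then \eqref{eq:spread} applies to $T\cup\{\mu\}$. So the conditional probability that $T\subseteq\mathbf T_\mu$ is at most
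$$
\frac{\theta^{|T|+1}}{\varepsilon\theta/4}\le\Bigl(\frac{4\theta}{\varepsilon}\Bigr)^{|T|}.
$$

Now select each element of $A$ independently with probability $\tau$, and let $Y$ be spanned by $Y_0$ and the selected elements. By Lemma \ref{lem:spread}, each $\mu\in A'$ is congruent modulo $Y$ to another element of $A$ with probability at least $1/2$. The number $N-N_Y(A)$ is at least half the number of elements of $A$ with this property. By \eqref{eq:nomerge} and \eqref{eq:density},
$$
\frac{\varepsilon N}{16}\le\frac{|A'|}4\le\E\bigl(N-N_Y(A)\bigr)\le\kappa\,\E\dim Y\le\kappa(s+\tau N),
$$
contradicting \eqref{eq:parameters}.
\end{proof}

\noindent\textbf{A2.} \emph{We have $\E|X_d|\ge9t/16$.}

\begin{proof}[Proof of \textbf{A2}]
For $j\in[0,d-1]$ and given $w_1,\ldots,w_j$, put
$$
B_j=\bigl\{\mu\in A\setminus Y_0\colon\Pr(\mu(w_{j+1})=1\mid w_1,\ldots,w_j)<\tfrac12-\varepsilon\bigr\},
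$$
and let $\rho_j$ be the rank of $B_j$ modulo $Y_0$. The vector $w_{j+1}$ lies in a fixed coset of $Y_0^\perp$, of dimension $v$, say. On this coset choose $v$ linear forms as coordinates, $\rho_j$ of them from $B_j$. A bit with mean less than $\frac12-\varepsilon$ has binary entropy at most $1-2\varepsilon^2$. By subadditivity, the entropy of $w_{j+1}$, given the values of $w_1,\ldots,w_j$, is at most $v-2\varepsilon^2\rho_j$. On the other hand, $w$ has entropy at least $dv-s$ by \eqref{eq:density}. The chain rule and \eqref{eq:parameters} give
$$
\sum_{j=0}^{d-1}\E\rho_j\le\frac{s}{2\varepsilon^2}\le\frac t{16}.
$$

Put $y_j=\E|X_j'|=2^{j-d}\E|X_j|$. Then $y_j\le\theta N=2t$ by \eqref{eq:spread}. Also, by \eqref{eq:nomerge} and \eqref{eq:parameters},
$$
y_0\ge2^{-d}N_{Y_0}(A)\ge2^{-d}(N-\kappa s)\ge15t/16.
$$
The elements of $X_j'$ which are not dependent are linearly independent modulo $Y_0$. Hence \textbf{A1} gives $\E|X_j'\cap B_j|\le\E\rho_j+\varepsilon t$. By the definition of $B_j$, we have $\E|X_{j+1}|\ge(\frac12-\varepsilon)\E|X_j\setminus B_j|$. Therefore
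$$
y_{j+1}\ge(1-2\varepsilon)\,\E|X_j'\setminus B_j|\ge y_j-\E\rho_j-5\varepsilon t.
$$
Summing over $j$, we obtain $y_d\ge(15-1-5)t/16$.
\end{proof}

\noindent\textbf{Step 3.} Since $X(w)\subseteq X_d\cup Y_0$, every element of $X_d$ which is not dependent is counted by $\iota(w)$. As $w\in\Omega$, the assertions \textbf{A1} and \textbf{A2} yield
$$
s\ge\E\,\iota(w)\ge9t/16-\varepsilon t\ge t/2.
$$
This contradicts the second inequality in \eqref{eq:parameters}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
1. If $H$ is trivial, then $k_r\le\mathsf d(Q)$ by Lemmas \ref{lem:dictionary}.1 and \ref{lem:log}.1. So let $m\ge3$, put $\beta=2^{-\mathsf d(Q)-1}/|H|$, and take $c$ from Lemma \ref{lem:merge}. Let
$$
F=\sum_{i=1}^\ell[\mu_i](q_i+h_i)\colon V\to Q\oplus H
$$
be anisotropic, with $\dim V=k_r$ and $\ell=r+k_r$. For a subspace $U\le V$, a character $\chi$ of $H$ and $\mu\in U^*\setminus\{0\}$, let $z_\mu$ be the product of the $\chi(h_i)$ with $\mu_i|_U=\mu$. Put $A_\chi(U)=\{\mu\in U^*\setminus\{0\}\colon z_\mu\ne1\}$. Then $|A_\chi(U)|\le\ell$ and
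$$
\chi(F_H(x))=\prod_{\mu\in A_\chi(U)}z_\mu^{[\mu](x)}\qquad(x\in U).
$$
For $Y\le U^*$, with annihilator $Y^\perp\le U$, we have
\begin{equation}\label{eq:restriction}
|A_\chi(Y^\perp)|\le N_Y(A_\chi(U))\le|A_\chi(U)|.
\end{equation}
Put $M=4c^{-1}(\log(\ell+1))^4$, and choose $U\le V$ which maximizes
$$
\Phi(U)=\dim U-M\sum_\chi\sqrt{|A_\chi(U)|}.
$$
Then $\dim U\ge\Phi(V)\ge k_r-M|H|\sqrt\ell$.

We claim that $|\E_{x\in U}\,\xi(F_Q(x))\chi(F_H(x))|<\beta$ for all characters $\xi$ of $Q$ and all $\chi$ with $A_\chi(U)\ne\emptyset$. Otherwise apply Lemma \ref{lem:merge} on $U$ to $A=A_\chi(U)$, with $N=|A|$. The resulting subspace $Y$ satisfies
$$
\sqrt N-\sqrt{N_Y(A)}\ge\frac{N-N_Y(A)}{2\sqrt N}\ge\frac{2\dim Y}{M}.
$$
By \eqref{eq:restriction}, this gives $\Phi(Y^\perp)\ge\Phi(U)+\dim Y>\Phi(U)$, and the claim is proved.

Since $F$ is anisotropic, orthogonality of characters gives
$$
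2^{-\dim U}=\frac1{|H|}\sum_\chi\Bigl(\frac1{|Q|}\sum_\xi\E_{x\in U}\,\xi(F_Q(x))\chi(F_H(x))\Bigr).
$$
If $A_\chi(U)=\emptyset$, as is the case for the trivial character, then the bracket is the density of the zeros of $F_Q$ in $U$. This is at least $2^{-\mathsf d(Q)}$ by Lemma \ref{lem:log}.1. All other brackets have modulus less than $\beta$. Thus $2^{-\dim U}\ge2\beta-\beta$, so $\dim U\ll1$, and
$$
k_r\ll\sqrt\ell\,(\log(\ell+1))^4.
$$
As $\ell=r+k_r$, it follows that $\ell\le2r$ for large $r$, and hence $k_r\ll\sqrt r\,(\log r)^4$.

\smallskip
2. This follows from Part 1 and \eqref{eq:defect} with $a=2$.

\smallskip
3. We use the replacement from \cite[Section 5]{GQW}. Let $r\ge1$, and suppose that an extremal sequence over $G_r$ has a term of odd order, which we write as $2h$ with $h\in H$. Deleting another term leaves a zero-sum free sequence $T\cdot(2h)$ of length $\mathsf d(G_r)$. Consider $T\cdot(e+h)^3$ over $G_{r+1}=G_r\oplus\langle e\rangle$. A zero-sum subsequence uses none or two of the new terms, and two of them add up to $2h$. So this sequence is zero-sum free, and $k_{r+1}>k_r$. For $x\in\N$, at most $k_{x+1}$ ranks $r\le x$ have this property, and Part 1 completes the proof.
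\end{proof}

\begin{thebibliography}{99}

\bibitem{ALWZ} R. Alweiss, S. Lovett, K. Wu, and J. Zhang, \emph{Improved bounds for the sunflower lemma}, Ann. of Math. \textbf{194} (2021), 795--815.

\bibitem{AM} M. Amy and M. Mosca, \emph{T-count optimization and Reed--Muller codes}, IEEE Trans. Inform. Theory \textbf{65} (2019), 4771--4784.

\bibitem{BDL} A. Bhowmick, Z. Dvir, and S. Lovett, \emph{New bounds for matching vector families}, SIAM J. Comput. \textbf{43} (2014), 1654--1683.

\bibitem{BGG} J. Brakensiek, S. Gopi, and V. Guruswami, \emph{Constraint satisfaction problems with global modular constraints: algorithms and hardness via polynomial representations}, SIAM J. Comput. \textbf{51} (2022), 577--626.

\bibitem{CL} G. D. Cohen and S. N. Litsyn, \emph{On the covering radius of Reed--Muller codes}, Discrete Math. \textbf{106/107} (1992), 147--155.

\bibitem{FKNP} K. Frankston, J. Kahn, B. Narayanan, and J. Park, \emph{Thresholds versus fractional expectation-thresholds}, Ann. of Math. \textbf{194} (2021), 475--495.

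\bibitem{GG} W. Gao and A. Geroldinger, \emph{On long minimal zero sequences in finite abelian groups}, Period. Math. Hungar. \textbf{38} (1999), 179--211.

\bibitem{GHK} A. Geroldinger and F. Halter-Koch, \emph{Non-Unique Factorizations. Algebraic, Combinatorial and Analytic Theory}, Chapman \& Hall/CRC, 2006.

\bibitem{GQW} A. Geroldinger, Y. Qu, and G. Wang, \emph{On the order of elements in extremal minimal zero-sum sequences}, arXiv:2611.02063.

\bibitem{Gi} B. Girard, \emph{Inverse zero-sum problems in finite abelian $p$-groups}, Colloq. Math. \textbf{120} (2010), 7--21.

\bibitem{GGMT} W. T. Gowers, B. Green, F. Manners, and T. Tao, \emph{Marton's conjecture in abelian groups with bounded torsion}, arXiv:2404.02244.

\bibitem{IMR} R. Impagliazzo, C. Moore, and A. Russell, \emph{An entropic proof of Chang's inequality}, SIAM J. Discrete Math. \textbf{28} (2014), 173--176.

\bibitem{Liu} C. Liu, \emph{Davenport constants with growing binary rank}, arXiv:2610.38447.

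\bibitem{Ol} J. E. Olson, \emph{A combinatorial problem on finite abelian groups I}, J. Number Theory \textbf{1} (1969), 8--10.

\bibitem{VW} E. Viola and A. Wigderson, \emph{Norms, XOR lemmas, and lower bounds for polynomials and protocols}, Theory Comput. \textbf{4} (2008), 137--168.

\end{thebibliography}

\end{document}
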